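\documentclass[12pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BG}{\mathcal{B}\Gamma_{n}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\thr}{\mathrm{th}}
\newcommand{\lefty}[1]{\overleftarrow{#1}}
\newcommand{\righty}[1]{\overrightarrow{#1}}
\newcommand{\typeD}[1]{[\![\, #1 \,\rangle\!\rangle}
\newcommand{\typeA}[1]{\langle\!\langle\, #1 \,]\!]}

\title[Functoriality and a partial converse]{Functoriality and a partial converse for the type $D$ structure in Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

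\begin{document}

\begin{abstract}
Roberts proved that isotopic tangles have homotopy equivalent type $D$ structures. We show that his construction is functorial up to sign under tangle cobordisms, and that it distinguishes exactly the same tangles as Khovanov's complex over the arc algebra. We then prove a partial converse to his theorem, for any number of endpoints. The type $D$ structure distinguishes each rational tangle from all other tangles, and it determines which curves on the boundary sphere bound discs meeting the tangle in at most $k$ points, for each $k \leq 3$. The argument also proves the categorified wrapping number conjecture for annular links of wrapping number at most five.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be an oriented tangle in the half-space $[0,\infty) \times \R^{2}$ with endpoints $p_{i} = (0,i,0)$, $1 \leq i \leq 2n$. Following L. Roberts, \cite{RobD}, we call $T$ an {\em outside} tangle. We use the same letter for a diagram of it. Roberts assigns to the diagram a type $D$ structure $\typeD{T}$ over a differential bigraded $\Z$-algebra $\BG$. A generator is obtained by smoothing every crossing, closing the result with a planar matching in the left half-plane, and decorating each circle with $+$ or $-$. The main theorem of \cite{RobD} states that isotopic tangles have homotopy equivalent type $D$ structures. In this paper we ask how natural these equivalences are, and how far the implication can be reversed.

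M. Khovanov's earlier invariant, \cite{Kh1}, is a complex $\K(T)$ of projective modules over the arc algebra $H^{n}$. It is functorial up to sign, \cite{Kh2, BN}. A. Manion, \cite{Man}, showed how to pass from this theory to that of Roberts. He constructs a type $D$ structure from any complex of projective $H^{n}$-modules satisfying an additional algebraic condition, and so obtains a second proof of invariance. In the other direction, the pairing theorem of \cite{RobA} recovers from $\typeD{T}$ the Khovanov homology of every closure of $T$. It does not immediately recover $\K(T)$, since a morphism of type $D$ structures has no evident reason to respect the action of $H^{n}$. Our first theorem shows that nothing is lost.

\begin{thm}\label{thm:functor}
There is an additive functor $\D$, from the homotopy category of bounded complexes of finitely generated graded projective $H^{n}$-modules to the homotopy category of type $D$ structures over $\BG$, with $\D(\K(T)) = \typeD{T}$. For outside tangles $T$ and $T'$:
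\begin{enumerate}
\item An oriented cobordism from $T$ to $T'$ induces a morphism $\typeD{T} \to \typeD{T'}$, with the usual shift in quantum grading. Up to sign and homotopy, this morphism depends only on the isotopy class of the cobordism and respects composition.
\item A chain map $f: \K(T) \to \K(T')$ is null-homotopic if and only if $\D(f)$ is.
\item $\typeD{T} \simeq \typeD{T'}$ if and only if $\K(T) \simeq \K(T')$.
\end{enumerate}
\end{thm}

We use this to extract topology from $\typeD{T}$. Add a point at infinity to the half-space to obtain a ball $B$. By a {\em curve} we mean a simple closed curve $c \subset \partial B$ missing the endpoints. A {\em spanning surface} for $c$ is a compact, connected, orientable surface $F$, properly embedded in $B$ and transverse to $T$, with $\partial F = c$. Set
\begin{equation}\label{eqn:wx}
w_{T}(c) = \min_{F\ \mathrm{a\ disc}} |F \cap T|, \qquad x_{T}(c) = \min_{F} \big(4\,g(F) + |F \cap T|\big),
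\end{equation}
and let $\ell_{T}(c)$ be the number of arcs of $T$ whose ends lie on opposite sides of $c$. Every spanning surface meets $T$ at least $\ell_{T}(c)$ times, and all three numbers have the same parity. We call $T$ {\em rational} if it consists of $n$ arcs which can be pushed simultaneously into $\partial B$.

\begin{thm}\label{thm:converse}
Suppose that $\typeD{T}$ and $\typeD{T'}$ are homotopy equivalent, up to a shift in bigrading. Then $\ell_{T'}(c) = \ell_{T}(c)$ and $x_{T'}(c) \leq w_{T}(c)$ for every curve $c$. Moreover:
\begin{enumerate}
\item $w_{T'}(c) = w_{T}(c)$ whenever $w_{T}(c) \leq \ell_{T}(c) + 2$, and in particular whenever $w_{T}(c) \leq 3$. Thus the same curves bound discs in $B \setminus T$ and in $B \setminus T'$.
\item If $2n \leq 10$, then $w_{T'}(c) = w_{T}(c)$ for every curve $c$.
\item If $T$ is rational, then $T'$ is isotopic to $T$ relative to the boundary, as an unoriented tangle.
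\end{enumerate}
\end{thm}

No assumption is made on $T'$. Some assumption on $T$ is needed in (3), since for every $n$ there are non-isotopic tangles with isomorphic type $D$ structures; see section \ref{sec:examples}.

The closest earlier results concern tangles with four ends. There A. Kotelskiy, T. Lidman, A. Moore, L. Watson and C. Zibrowius proved that the Khovanov multicurves detect split tangles, \cite{KLMWZ}, and the detection of rational tangles is also known; see \cite{KWZ}. For more endpoints, J. E. Grigsby and Y. Ni showed that sutured Khovanov homology distinguishes braids from other tangles, \cite{GN}. R. Lipshitz and S. Sarkar proved that the module structure on Khovanov homology detects split links, \cite{LS}. Results of the same flavor for bordered Floer homology are due to A. Alishahi and Lipshitz, \cite{AL}.

The proof of theorem \ref{thm:converse} passes through links $L$ in a solid torus $A \times I$, where $A$ is an annulus. Define $w(L)$ and $x(L)$ as in \eqref{eqn:wx}, using surfaces which span a meridian, so that $w(L)$ is the wrapping number. Let $\ell(L)$ be the sum of the absolute values of the winding numbers of the components. Let $k(L)$ be the largest $|k|$ for which the annular Khovanov homology $\AKh(L;\F)$ of \cite{APS} is non-zero in annular degree $k$.

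\begin{thm}\label{thm:annular}
Every annular link satisfies $x(L) \leq k(L) \leq w(L)$. Consequently $k(L) = w(L)$ whenever $w(L) \leq \ell(L) + 4$, and in particular whenever $w(L) \leq 5$.
\end{thm}

Grigsby's categorified wrapping number conjecture predicts that the top annular degree is always $w(L)$. It is known for several families, including alternating links, \cite{Mar, DZ}. The idea of approaching it through the Floer homology of the double branched cover is hers; see the account in \cite{Mar}. We follow that idea, and add a symmetrization argument which identifies the resulting bound as $x(L)$. Y. Xie and B. Zhang, \cite{Xie, XZ}, obtained from instantons the lower bound $\min (2g(F) + |F \cap L|)$, which gives the conjecture when $w(L) \leq \ell(L)+2$. Cases in which the top degree is at most two also appear in work of F. Binns and S. Dey, \cite[Section 8]{BD}.

One would like theorem \ref{thm:converse}(1) and theorem \ref{thm:annular} to give equality with no restriction on $w$. We do not prove this. In section \ref{sec:examples} we indicate where the method stops.

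\section{From the arc algebra to cleaved links}\label{sec:functor}

\subsection{Conventions}

We keep the notation of \cite{RobD}. A vertex of the graph $\Gamma_{n}$ is a decorated cleaved link $u = (a \# b, \sigma)$. Here $a$ and $b$ are planar matchings in the left and right half-planes, and $\sigma$ assigns a sign to each circle of their union. The number of $+$ circles minus the number of $-$ circles is $\iota(u)$. Each edge $e$, from $s(e)$ to $t(e)$, is either a left edge or a right edge. A bridge edge records one term of the Khovanov map for surgery on a bridge $\gamma$ of $a$ or of $b$. The decoration edges $\lefty{e_{C}}$ and $\righty{e_{C}}$ change the sign of a circle $C$ from $+$ to $-$.

The algebra $\BG$ is the quotient of the path algebra by the relations listed in \cite[Section 2]{RobD} and \cite[Section 2.2]{RobA}, and $\mathcal{I}$ is its ring of idempotents. Right edges have homological degree $0$ and are annihilated by the differential $d_{\Gamma}$. Left edges have homological degree $1$.

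All maps $N \to \BG \otimes_{\mathcal{I}} N'$ below are $\mathcal{I}$-linear. They are composed by $\phi \ast \psi = (\mu \otimes \I)(\I \otimes \phi)\psi$. We write $d\psi = (d_{\Gamma} \otimes |\I|)\psi$, where $|\I|(y) = (-1)^{|y|}y$ and $|y|$ is the homological degree. The equations for a type $D$ structure $\delta$, a morphism $\psi$, and a null-homotopy $H$ of $\psi$ are then
$$
\delta \ast \delta + d\delta = 0, \quad \delta' \ast \psi - \psi \ast \delta + d\psi = 0, \quad \psi = \delta' \ast H + H \ast \delta + dH.
$$
From \cite[Section 5]{RobD} we use the fact that $\typeD{T}$ satisfies the first equation for every diagram $T$.

{\bf Note:} We read two signs in \cite{RobD} in the way this equation requires. The relation between left decoration edges and a right division is $\lefty{e_{C}} f = f\, \lefty{e_{C_{1}}} + f\, \lefty{e_{C_{2}}}$. Also, the sign $(-1)^{h}$ on the left terms of $\delta$ is computed after the overall shift of the homological degree. A ``shift in bigrading'' means a different choice of this overall shift. Nothing below depends on the choice made for $T'$.

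\subsection{The arc algebra}

The vertices of $\Gamma_{n}$ form a basis for $H^{n}$. The idempotent $1_{b}$ is $b \# b$ with every circle decorated by $+$. The projective left module $Q_{b} = H^{n} 1_{b}$ is spanned by the vertices with right matching $b$, and this basis also makes $Q_{b}$ an $\mathcal{I}$-module. The $H^{n}$-linear maps $Q_{b} \to Q_{b'}$ are the right multiplications by elements of $1_{b}H^{n}1_{b'}$. Every finitely generated graded projective module is a sum of shifts of the $Q_{b}$, \cite{Kh1}, and we always suppose such a decomposition has been chosen.

A bridge $\gamma$ of $b$ gives an element $h_{\gamma} \in 1_{b}H^{n}1_{b_{\gamma}}$ of degree $1$. The product $u h_{\gamma}$ is the sum of the targets of the right edges for $\gamma$ which leave $u$. An arc $\alpha$ of $b$ gives an element $h_{\alpha} \in 1_{b}H^{n}1_{b}$ of degree $2$. If the circle $C$ of $u$ containing $\alpha$ is decorated by $+$, then $u h_{\alpha}$ is the target of $\righty{e_{C}}$. Otherwise $u h_{\alpha} = 0$. We say that these edges {\em lie over} $h_{\gamma}$ and $h_{\alpha}$, respectively. We need the following result from \cite[Section 4.2]{Man}.

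\begin{thm}[Manion]\label{thm:manion}
The elements $h_{\gamma}$ and $h_{\alpha}$ generate $H^{n}$ over its ring of idempotents. The ideal of relations is generated by linear combinations of words of length at most two.
\end{thm}

For a generator $h \in 1_{b}H^{n}1_{b'}$ define $R(h): Q_{b} \to \BG \otimes_{\mathcal{I}} Q_{b'}$, and for each $b$ define $\Lambda: Q_{b} \to \BG \otimes_{\mathcal{I}} Q_{b}$, by
$$
R(h)(u) = \sum_{\substack{e \ \mathrm{over}\ h \\ s(e) = u}} e \otimes t(e), \qquad\qquad \Lambda(u) = \sum_{\substack{e \ \mathrm{a\ left\ edge} \\ s(e) = u}} e \otimes t(e).
$$
Thus $(Q_{b},\Lambda)$ is the type $D$ structure of the crossingless diagram $b$.

\begin{lemma}\label{lem:R}
$R$ extends linearly to all elements of $H^{n}$, with $R(1_{b})$ the identity morphism and $R(hh') = R(h') \ast R(h)$. Furthermore, $dR(h) = 0$ and $\Lambda \ast R(h) = R(h) \ast \Lambda$ for every $h$.
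\end{lemma}

{\bf Proof:} Extend $R$ multiplicatively to words in the generators. By theorem \ref{thm:manion} it suffices to show that $R$ annihilates each homogeneous relation $\sum m_{\omega}\, \omega$ among words $\omega$ of length at most two from $b$ to $b'$. Fix vertices $u$ and $v$. We claim that two paths from $u$ to $v$ which lie over {\em different} such words are equal in $\BG$. In degree $1$ there is only one word. The other cases are as follows.
\begin{enumerate}
\item In degree $2$ with $b' = b$, the words are $h_{\alpha}$ and $h_{\gamma}h_{\gamma^{\dagger}}$. Every path equals $\righty{e_{C}}$, where $C$ is the circle on which $u$ and $v$ differ, by the relation $\righty{e_{\gamma}}\,\righty{e_{\gamma^{\dagger}}} = \righty{e_{C}}$.
\item In degree $2$ with $b' \neq b$, different words begin with different bridges. The two paths form a square of right bridge edges, which commutes by the bridge relations.
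\item In degree $3$, each path consists of a decoration edge and an edge for a fixed bridge $\gamma$. If the decoration changes outside the support of $\gamma$, the relation for disjoint supports applies. Otherwise there are three paths, and the relations for $\righty{e_{C}}$ identify all three.
\item In degree $4$, each path consists of two right decoration edges, and these commute.
\end{enumerate}
Let $N_{\omega}$ be the number of paths from $u$ to $v$ over $\omega$. The coefficient of $v$ in $u \cdot \sum m_{\omega}\, \omega$ is $\sum m_{\omega}N_{\omega}$, so this sum is zero. If only one $N_{\omega}$ is non-zero, then the corresponding $m_{\omega}$ vanishes. If several are non-zero, then all the paths are equal in $\BG$, by the claim. In both cases the coefficient of $v$ in $R(\sum m_{\omega}\, \omega)(u)$ is zero. Hence $R$ is well defined. It involves only right edges, so $dR(h) = 0$.

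It suffices to check the last identity on generators. For $h_{\gamma}$, take the diagram with one crossing whose $0$- and $1$-resolutions are $b$ and $b_{\gamma}$. Its type $D$ structure is $R(h_{\gamma}) \pm \Lambda$ on $Q_{b}$ and $\mp \Lambda$ on $Q_{b_{\gamma}}$. The component of the structure equation from $Q_{b}$ to $Q_{b_{\gamma}}$ is the identity we want. For $h_{\alpha}$, add a kink to $\alpha$ whose $0$-resolution has a free circle. Then use the component from the states in which this circle is decorated by $-$ to the states of the $1$-resolution. $\Diamond$

\subsection{The functor $\D$}

A homomorphism $f$ between sums of the modules $Q_{b}$ is a matrix over $H^{n}$, and we define $R(f)$ entry by entry.

\begin{defn}
For a bounded complex $(N, \partial)$ of finite sums of shifts of the $Q_{b}$, let $\D(N)$ be the $\mathcal{I}$-module $N$, equipped with the map $\delta = R(\partial) + (-1)^{i} \Lambda$ on $N^{i}$. A basis element $u$ in a copy of $Q_{b}$ shifted by $(i,q)$ is given the bigrading $(i, q + \iota(u)/2)$. For a chain map $f$, let $\D(f) = R(f)$.
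\end{defn}

An element of $H^{n}$ of degree $m$ lowers $\iota$ by $m$, and the paths over it have quantum degree $-m/2$. Therefore $R$ preserves the bidegrees of maps.

\begin{prop}\label{prop:functor}
$\D$ is an additive functor which preserves homotopies, and $\D(\K(T)) = \typeD{T}$.
\end{prop}

{\bf Proof:} On $N^{i}$ the expression $\delta \ast \delta + d\delta$ equals
$$
R(\partial^{2}) + (-1)^{i}\big(R(\partial) \ast \Lambda - \Lambda \ast R(\partial)\big) + \big(\Lambda \ast \Lambda + (d_{\Gamma} \otimes \I)\Lambda\big).
$$
The first two terms vanish by lemma \ref{lem:R}. The third is the structure equation for crossingless diagrams. If $f$ has homological degree $r$, the terms involving $\Lambda$ cancel in the same way, giving
$$
\delta' \ast R(f) - (-1)^{r} R(f) \ast \delta + dR(f) = R\big(\partial' f - (-1)^{r} f \partial\big).
$$
Taking $r=0$ and $r=-1$ shows that chain maps go to morphisms and homotopies go to homotopies. Lemma \ref{lem:R} shows that identities and compositions are preserved.

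The complex $\K(T) = \bigoplus_{a} \CKh(a \# T)$ has one copy of some $Q_{b}$ for each resolution of $T$ and each decoration of its free circles. The non-zero entries of its differential are $\pm 1_{b}$, $\pm h_{\gamma}$ and $\pm h_{\alpha}$. Under $R$ these become, respectively, the idempotent terms, the right bridge terms, and the $\righty{e_{C}}$ terms in the definition of $\delta$ in \cite[Section 5]{RobD}. The remaining terms of that definition make up $(-1)^{i}\Lambda$. $\Diamond$

{\bf Proof of theorem \ref{thm:functor}(1):} By \cite{Kh2} and \cite[Section 8]{BN}, a cobordism induces a chain map $\K(T) \to \K(T')$. Up to sign and homotopy this map is an isotopy invariant and respects composition. Now apply $\D$. $\Diamond$

\section{Recovering Khovanov's complex from the $D$-structure}\label{sec:recover}

\subsection{The pairing}

An {\em inside} diagram $S$ lies in the left half-plane. It has a complex of right $H^{n}$-modules $\K(S) = \bigoplus_{b} \CKh(S \# b)$. The sign on a change of smoothing is $(-1)^{m}$, where $m$ counts the $1$-resolved crossings which come later in the ordering. Accordingly, tensor products have the differential $x \otimes y \mapsto (-1)^{|y|} \partial x \otimes y + x \otimes \partial y$.

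In \cite{RobA} the group $\K(S)$ is made into a differential right module $\typeA{S}$ over $\BG$, with no higher actions. A right edge $e$ acts on a state with decorated cleaved link $s(e)$ by replacing that link with $t(e)$. Each term of the Khovanov differential either preserves the decorated cleaved link or moves it along a left edge. The terms of the first kind form the differential of $\typeA{S}$, and those of the second kind form the action of the corresponding left edge.

For any differential right module $M$, the complex $M \boxtimes \typeD{T}$ is the group $M \otimes_{\mathcal{I}} \typeD{T}$ with the differential $x \otimes y \mapsto (-1)^{|y|}dx \otimes y + x \cdot \delta(y)$. The pairing theorem of \cite{RobA}, reproved in \cite{Man}, identifies
\begin{equation}\label{eqn:pairing}
\typeA{S} \boxtimes \typeD{T} = \K(S) \otimes_{H^{n}} \K(T) \cong \CKh(S \# T)
\end{equation}
by gluing two states along their common cleaved link.

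A morphism $\psi : \typeD{T} \to \typeD{T'}$ gives a map
$$
\psi_{M}: M \boxtimes \typeD{T} \to M \boxtimes \typeD{T'}, \qquad \psi_{M}(x \otimes y) = x \cdot \psi(y).
$$
By the Leibniz rule $d(xe) = (-1)^{|e|}(dx)e + x\, d_{\Gamma}e$, this is a chain map, and homotopic morphisms give homotopic chain maps. From the formula, $(\phi \ast \psi)_{M} = \phi_{M}\psi_{M}$, and $\psi_{M}$ commutes with homomorphisms of differential modules $M \to M'$. We write $\psi_{S}$ when $M = \typeA{S}$.

We record two further properties. First, under \eqref{eqn:pairing},
\begin{equation}\label{eqn:Df}
\D(f)_{S} = \I \otimes f.
\end{equation}
Indeed, $R(h)$ acts as multiplication by $h$ when $h$ is a generator, and hence for all $h$. Second, let $J$ be a link diagram split from $S$, with its crossings listed first. Then $\typeA{J \sqcup S} \cong \CKh(J) \otimes \typeA{S}$, with the algebra acting on the second factor. Therefore
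\begin{equation}\label{eqn:split}
\psi_{J \sqcup S} = \I \otimes \psi_{S}.
\end{equation}

\begin{lemma}\label{lem:natural}
Let $g: \K(S) \to \K(S')$ be the map for a planar isotopy, a reordering of crossings, the death of a circle, a saddle, or a second Reidemeister move. Then $(g \otimes \I)\,\psi_{S}$ and $\psi_{S'}\,(g \otimes \I)$ induce the same map on homology.
\end{lemma}

{\bf Proof:} In the first three cases $g$ is a homomorphism of differential $\BG$-modules, so the two maps are equal. In particular we may order the crossings as we please.

For a saddle, let $S_{\times}$ have one more crossing, listed first, whose $0$- and $1$-resolutions are $S$ and $S'$. There is an exact sequence of differential modules
$$
0 \to \typeA{S'} \to \typeA{S_{\times}} \to \typeA{S} \to 0.
$$
It remains exact after pairing with $\typeD{T}$ or $\typeD{T'}$, and $\psi$ gives a map between the two resulting sequences. Thus $\psi$ commutes with the connecting homomorphisms. These are induced by $g \otimes \I$, multiplied by a sign which depends only on the homological degree.

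For the Reidemeister move it suffices to treat the direction in which $S'$ has two more crossings than $S$, since the maps for the two directions are homotopy inverses. List these crossings first. Write $\typeA{S'} = \bigoplus V_{ij}$ according to their resolutions, where $V_{01}$ is a copy of $\typeA{S}$ and the states of $V_{10}$ contain a small free circle. Let $V_{10}^{+}$ be spanned by the states in which this circle is decorated by $+$.

The sum $X = V_{10}^{+} \oplus V_{11}$ is a differential submodule. Its pairing with $\typeD{T}$ or $\typeD{T'}$ is the cone of an isomorphism. Hence the quotient map $\pi: \typeA{S'} \to \typeA{S'}/X$ induces an isomorphism on homology after pairing. The inclusion $\nu$ of $V_{01}$ in the quotient is also a homomorphism of differential modules.

Up to sign, the map $g$ is the identity into $V_{01}$ plus a map into $V_{10}$ which creates the small circle by a birth, \cite[Section 4.3]{BN}. The second part has image in $V_{10}^{+}$, so $\pi g = \pm \nu$. Therefore $g \otimes \I$ induces $\pm (\pi \otimes \I)_{\ast}^{-1}(\nu \otimes \I)_{\ast}$ on homology, and both factors commute with $\psi$. $\Diamond$

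\subsection{Pairing a tangle with its mirror}

Let $\overline{T}$ be the inside tangle obtained by reflecting $T$ in the boundary plane and reversing its orientation. We use the familiar duality between $T$ and $\overline{T}$; compare \cite{LLS}.

Place $\overline{T}$ to the right of $T$, obtaining a tangle $T \sqcup \overline{T}$ with $2n$ ends on each side. Cut $T$ by vertical lines into slices which each contain one crossing, cup or cap. Cancel each slice against its mirror image, starting in the middle. This gives a cobordism from $T \sqcup \overline{T}$ to the identity tangle, built from planar isotopies, second Reidemeister moves, saddles and deaths. It induces a chain map of bimodules
$$
\epsilon: \K(T) \otimes_{\Z} \K(\overline{T}) \to H^{n}.
$$
Creating pairs of mirror slices similarly gives a cobordism from the empty link to $\overline{T} \# T$. It determines a cycle $z_{0} \in \K(\overline{T}) \otimes_{H^{n}} \K(T)$ of homological degree $0$.

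For any cycle $z \in \K(\overline{T}) \otimes_{H^{n}} \K(T')$ of homological degree $0$, define
$$
f_{z}: \K(T) \to \K(T'), \qquad f_{z}(y) = (\epsilon \otimes \I)(y \otimes z).
$$
This is a chain map of left $H^{n}$-modules, and it is null-homotopic if $z$ is a boundary.

The map $f_{z_{0}}$ is induced by the composite cobordism $T \to T \sqcup (\overline{T} \# T) \to T$. This cobordism is a copy of $T \times [0,1]$ laid along an S-shaped curve in the plane of the first coordinate and time, with its boundary sheets extended to the left of the curve. Straightening the curve is an isotopy to the product cobordism. Hence
\begin{equation}\label{eqn:snake}
f_{z_{0}} \simeq \pm \I.
\end{equation}

{\bf Proof of theorem \ref{thm:functor}(2) and (3):} In each statement one direction follows from proposition \ref{prop:functor}.

Suppose that $\D(f)$ is null-homotopic. By \eqref{eqn:Df}, the cycle $z = (\I \otimes f)(z_{0})$ is a boundary. Therefore $f_{z} = f \circ f_{z_{0}}$ is null-homotopic, and by \eqref{eqn:snake} so is $f$.

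Now suppose that $\psi: \typeD{T} \to \typeD{T'}$ is a homotopy equivalence, and put $z = \psi_{\overline{T}}(z_{0})$. Since $z$ and $z_{0}$ have the same bigrading, $f_{z}$ preserves the bigrading. Fix a left matching $a$, and let $S$ be the inside diagram $(a \# T) \sqcup \overline{T}$. The restriction of $\epsilon$ to the idempotent $1_{a}$ is a map $\K(S) \to \K(a)$ composed of the maps in lemma \ref{lem:natural}. Let $y$ be a cycle in $1_{a}\K(T) = \CKh(a \# T)$. Using \eqref{eqn:split}, lemma \ref{lem:natural} and \eqref{eqn:snake}, in that order, we find in homology
$$
[f_{z}(y)] = [(\epsilon \otimes \I)\,\psi_{S}(y \otimes z_{0})] = [\psi_{a}\,(\epsilon \otimes \I)(y \otimes z_{0})] = \pm [\psi_{a}(y)].
$$
Each $\psi_{a}$ is a chain homotopy equivalence, so $f_{z}$ is a quasi-isomorphism. As $\K(T)$ and $\K(T')$ are bounded complexes of projective modules, $f_{z}$ is a homotopy equivalence. $\Diamond$

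\section{Spanning surfaces and annular links}\label{sec:annular}

\subsection{Surfaces in the double branched cover}

We need to turn a surface in a double branched cover into a surface in the base. A. Edmonds used area minimizing surfaces for the same purpose in the case of periodic knots, \cite{Ed}. Our covers may be reducible, and we also need to treat reflections, so we give a direct cut and paste argument. It is independent of the rest of the paper and appears in appendix \ref{sec:appendix}.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $M$ be a compact oriented $3$-manifold. Let $\tau$ be a smooth involution of $M$ whose fixed set is a $1$-manifold or an orientable surface. Let $G \subset M$ be a compact, connected, oriented, properly embedded, $\pi_{1}$-injective surface. Suppose that $\partial G$ is non-empty, misses the fixed set, and is transverse to $\tau(\partial G)$ in $\partial M$. Then there is a compact, oriented, properly embedded surface $G'$, without closed components, such that
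\begin{enumerate}
\item $\tau$ maps $G'$ to itself, preserving its orientation,
\item $\partial G'$ is the oriented resolution of $\partial G \cup \tau(\partial G)$, and
\item $\chi(G') \geq 2\chi(G)$.
\end{enumerate}
\end{lemma}

Let $(W,L)$ be either a tangle in the ball $B$ or a link in the solid torus $A \times I \subset S^{3}$. Let $c \subset \partial W$ be a curve, which in the second case is a meridian. Suppose that $c$ bounds a disc $\Delta \subset W$ meeting $L$ in an {\em odd} number of points. Let $\widetilde{W}$ be the double cover of $W$ branched over $L$. For the solid torus we mean the preimage of $W$ in the double branched cover $\Sigma(L)$ of $S^{3}$. The preimage $\widetilde{c}$ of $c$ is connected. Write $g(\widetilde{W})$ for the least genus of a connected, orientable, properly embedded surface in $\widetilde{W}$ with boundary $\widetilde{c}$.

\begin{prop}\label{prop:genus}
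The minimum of $4g(F) + |F \cap L|$, over all spanning surfaces $F$ for $c$, equals $2g(\widetilde{W}) + 1$. The preimage of a minimizing $F$ has genus $g(\widetilde{W})$ and is homologous to the preimage of $\Delta$.
\end{prop}

{\bf Proof:} Since $H_{2}(W) = 0$, a class in $H_{2}(W,\partial W)$ is determined by its boundary. Thus every spanning surface $F$ is homologous to $\Delta$, and the same holds for their preimages. Also $|F \cap L|$ is odd, so the preimage $\widetilde{F}$ is connected. From $\chi(\widetilde{F}) = 2\chi(F) - |F \cap L|$ we obtain
\begin{equation}\label{eqn:RH}
2g(\widetilde{F}) + 1 = 4g(F) + |F \cap L|.
\end{equation}
It remains to find an $F$ with $g(\widetilde{F}) \leq g(\widetilde{W})$.

Let $G$ be a surface realizing $g(\widetilde{W})$. A compression would lower the genus of the component with boundary, so $G$ is incompressible. By the loop theorem it is $\pi_{1}$-injective. In an annulus about $\widetilde{c}$ the covering involution has the form $\tau(\theta,s) = (\theta + \pi, s)$. Isotope $G$ so that $\partial G$ is the graph of a small multiple of $\sin\theta$. Lemma \ref{lem:sym} gives an invariant surface $G'$ bounded by two invariant, coherently oriented parallel copies of $\widetilde{c}$.

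The involution preserves the orientation of $G'$, and is not the identity on any component, since it is free on $\partial G'$. Hence it acts by $-1$ on the tangent plane of $G'$ at each fixed point. It follows that $G'$ is transverse to the fixed set, and is the preimage of an embedded oriented surface $F' \subset W$ transverse to $L$.

The class of $F'$ is $2[\Delta]$, so every loop meets $F'$ an even number of times. On the other hand, an arc crossing the annulus between the two boundary curves joins the positive side of $F'$ to the negative side. If $F'$ were connected, this arc would close up to a loop meeting $F'$ once. Thus $F'$ is a disjoint union of two surfaces $F_{1}$ and $F_{2}$, each spanning a copy of $c$. Since $\chi(\widetilde{F}_{1}) + \chi(\widetilde{F}_{2}) \geq 2\chi(G)$, one of the $\widetilde{F}_{i}$ has genus at most $g(\widetilde{W})$. $\Diamond$

\subsection{Annular Khovanov homology}

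For the rest of this section coefficients are in $\F$. The annular degree of a state of a diagram in $A$ is the number of essential circles decorated by $+$, minus the number decorated by $-$. It is not increased by a saddle map, nor by changing a $+$ to a $-$. It therefore filters $\CKh(L)$, and $\AKh(L)$ is the homology of the associated graded complex. Mirroring $L$ dualizes this complex, and so preserves $k(L)$.

Let $V$ be the homology of the core of $A$. It has one generator in each of the annular degrees $\pm 1$. Let $U \subset S^{3}$ be the axis, whose exterior is $A \times I$. We use the following theorem from \cite[Proposition 1.1 and its proof]{RobF}; see also \cite{GW}.

\begin{thm}[Roberts]\label{thm:ss}
Suppose that $L_{0} \subset A \times I$ meets a meridian disc in an odd number of points. Let $L^{+}$ be the union of $L_{0}$ with two split copies of the core. Then there is a spectral sequence from $\AKh(\overline{L_{0}}) \otimes V$, where $\overline{L_{0}}$ is the mirror, to $\widehat{HFK}(\Sigma(L^{+}), \widetilde{U})$. The part in annular degree $2i$ converges to the part in Alexander grading $i$, measured with respect to the preimage of a disc spanning $U$.
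\end{thm}

We also need the following known form of genus detection. We include the deduction because we allow reducible complements.

\begin{lemma}\label{lem:nonzero}
Let $G$ have least genus among all Seifert surfaces for a null-homologous knot $K$ in a closed, connected, oriented $3$-manifold $Y$. Then $\widehat{HFK}(Y,K,[G],g(G)) \neq 0$.
\end{lemma}

{\bf Proof:} By \cite[Theorem 1.5]{Ju2}, this group is the sutured Floer homology of the complement of $G$. Write that complement as $M_{0} \# Y_{0}$, with $M_{0}$ irreducible and $Y_{0}$ closed. Its sutured Floer homology is $SFH(M_{0}) \otimes \widehat{HF}(Y_{0})$ by \cite[Proposition 9.15]{Ju1}. The second factor is non-zero for every closed $Y_{0}$, by \cite[Theorem 1.2]{AL}. The first is non-zero provided $M_{0}$ is taut, by \cite[Theorem 1.4]{Ju2}.

If $G$ is a disc, then $M_{0}$ is a ball with one suture, which is taut. Otherwise, suppose that one of the two copies of $G$ in $\partial M_{0}$ compresses, or is homologous relative to the suture to a surface of smaller Thurston norm. Closing off superfluous boundary curves with discs and annuli, and discarding closed components, we would obtain a Seifert surface of smaller genus. Thus $M_{0}$ is taut. $\Diamond$

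{\bf Proof of theorem \ref{thm:annular}:} Some diagram of $L$ meets a radial arc in $w(L)$ points. In each of its resolutions, the number of essential circles is at most $w(L)$ and has the same parity. Hence $k(L) \leq w(L)$ and $k(L) \equiv w(L) \pmod 2$.

Let $L^{+}$ be the union of $L$ with $r$ split copies of the core, where $r \in \{2,3\}$ is chosen to make $w(L) + r$ odd. The spectral sequence of theorem \ref{thm:ss} then starts from $\AKh(\overline{L}) \otimes V^{\otimes (r-1)}$. This group is supported in annular degrees of absolute value at most $k(L) + r - 1$.

By proposition \ref{prop:genus}, the knot $\widetilde{U} \subset \Sigma(L^{+})$ has a Seifert surface $G$ of least genus which is homologous to the preimage of a spanning disc, and $2g(G) + 1 = x(L^{+})$. Lemma \ref{lem:nonzero} now gives $2g(G) \leq k(L) + r - 1$. Every spanning surface meets each added core, so
$$
x(L) + r \leq x(L^{+}) = 2g(G)+1 \leq k(L) + r.
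$$

Finally, suppose that $k(L) < w(L) \leq \ell(L) + 4$. By parity, $x(L) \leq k(L) \leq \ell(L) + 2$. Every spanning surface meets $L$ at least $\ell(L)$ times, so a surface realizing $x(L)$ has genus zero. Then $w(L) \leq x(L) \leq k(L)$, a contradiction. Since $\ell(L) \equiv w(L) \pmod 2$, the hypothesis $w(L) \leq \ell(L)+4$ holds whenever $w(L) \leq 5$. $\Diamond$

By universal coefficients, the annular homology over $\Z$ is also non-zero in degree $w(L)$ in these cases.

\section{Discs in an outside tangle}\label{sec:discs}

\subsection{The standard curves}

For $0 \leq j \leq 2n$, let $c_{j} \subset \partial B$ be the line $\{(0, j+\frac12)\} \times \R$ together with the point at infinity. For a matching $b$, let $\thr_{j}(b)$ be the number of arcs joining $\{p_{1}, \ldots, p_{j}\}$ to the remaining points.

Let $\Z_{b}$ be the rank one right $H^{n}$-module on which $1_{b}$ acts as the identity and all other basis elements act as zero. Then
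$$
C_{\mathrm{APS}}(T,b) = \Z_{b} \otimes_{H^{n}} \K(T)
$$
is the summand for $b$ of the Asaeda--Przytycki--Sikora complex described in \cite[Section 3]{RobD}. It can be read directly from $\typeD{T}$: take the generators at any one vertex with right matching $b$, and keep the terms of $\delta$ with idempotent coefficients.

\begin{defn}
$t_{j}(T)$ is the largest value of $\thr_{j}(b)$ among the matchings $b$ for which $C_{\mathrm{APS}}(T,b) \otimes \F$ has non-zero homology.
\end{defn}

This number depends only on the homotopy type of $\K(T) \otimes \F$, and is unaffected by shifts.

\begin{thm}\label{thm:sandwich}
For every outside tangle, $x_{T}(c_{j}) \leq t_{j}(T) \leq w_{T}(c_{j})$.
\end{thm}

{\bf Proof:} An isotopy of $B$ fixing $\partial B$ carries any disc spanning $c_{j}$ to the half-plane $\{y = j + \frac12\}$. Hence $T$ has a diagram which meets the corresponding ray in $w_{T}(c_{j})$ points. Every matching arising from a resolution of this diagram has $\thr_{j}(b) \leq w_{T}(c_{j})$. This proves the upper bound.

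For the lower bound we may assume that $j$ is odd. If it is even, add two outermost endpoints and join them by an arc running around the diagram without crossings. For the same curve, this raises $t$ by exactly one. It raises $x$ by at least one, since every spanning surface meets the new arc.

Consider the link $L = \overline{T} \# T \subset S^{3}$ as an annular link with axis $c_{j}$. We will prove that
\begin{equation}\label{eqn:chain}
x_{T}(c_{j}) \leq x(L) \leq k(L) \leq t_{j}(T).
\end{equation}
The middle inequality is theorem \ref{thm:annular}.

{\bf The last inequality:} We work over $\F$. Cancel the entries $1_{b}$ of the differential of $\K(T)$, one at a time, by Gaussian elimination. We arrive at a homotopy equivalent complex $N$ whose differential has only entries of positive degree. It is non-zero, since closures of $T$ have non-zero Khovanov homology. The differential of $\Z_{b} \otimes_{H^{n}} N$ vanishes. Hence the number of copies of $Q_{b}$ in $N$ is the dimension of the homology of $C_{\mathrm{APS}}(T,b)$. In particular, only matchings with $\thr_{j}(b) \leq t_{j}(T)$ occur in $N$.

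A circle in a resolution of $\overline{T} \# T$, or of $\overline{T} \# b$, is essential exactly when it contains an odd number of the points $p_{1}, \ldots, p_{j}$. So free circles are never essential. Neither the differential of $\K(\overline{T})$ nor the generators of $H^{n}$ increase the annular degree. The associated graded object $\mathrm{gr}\,\K(\overline{T})$ is therefore a complex of right $H^{n}$-modules which splits according to annular degree. The annular complex of $L$ is
$$
\mathrm{gr}\,\K(\overline{T}) \otimes_{H^{n}} \K(T) \simeq \mathrm{gr}\,\K(\overline{T}) \otimes_{H^{n}} N.
$$
The right side is spanned by states of the diagrams $\overline{T} \# b$, for those $b$ occurring in $N$. Each essential circle of such a state contains an arc of $b$ counted by $\thr_{j}(b)$. So the annular degree of the state has absolute value at most $t_{j}(T)$, and $k(L) \leq t_{j}(T)$.

{\bf The first inequality:} Let $W$ be the exterior of $c_{j}$ in $S^{3}$. By proposition \ref{prop:genus} it suffices to show that $g(\widetilde{B}) \leq g(\widetilde{W})$. The manifold $\Sigma(L)$ is the double of $\widetilde{B}$. Its reflection restricts to an involution $\tau$ of $\widetilde{W}$, whose fixed set cuts $\widetilde{W}$ into two copies of $\widetilde{B}$. Each copy meets $\partial\widetilde{W}$ in an annulus whose core corresponds to $\widetilde{c}_{j}$.

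Choose a surface $G$ realizing $g(\widetilde{W})$ and bounded by one of these cores. As before it is $\pi_{1}$-injective, so lemma \ref{lem:sym} gives an invariant surface $G'$ bounded by the two cores. At a fixed point on $G'$, the involution would act on the tangent plane of $G'$ by $+1$ or $-1$, since it preserves the orientation. A reflection cannot act by $-1$ on a plane. If it acted by $+1$, then $\tau$ would be the identity on a component of $G'$, contrary to being free on $\partial G'$. Thus $G'$ misses the fixed set. It consists of two mirror image surfaces, one in each copy of $\widetilde{B}$. Each has Euler characteristic at least $\chi(G)$, and so $g(\widetilde{B}) \leq g(G)$. This proves \eqref{eqn:chain}. $\Diamond$

\subsection{The converse theorem}

{\bf Proof of theorem \ref{thm:converse}:} By theorem \ref{thm:functor}(3),
\begin{equation}\label{eqn:hyp}
\K(T) \otimes \F \simeq \K(T') \otimes \F \quad \text{up to a shift.}
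\end{equation}
This is all we will use. For a braid $\beta$ on $2n$ strands, let $\beta T$ be the result of attaching $\beta$ to the ends of $T$. By \cite{Kh1}, $\K(\beta T)$ is the tensor product of $\K(T)$ with a complex of bimodules which, up to a shift, depends only on $\beta$. So \eqref{eqn:hyp} also holds for $\beta T$ and $\beta T'$.

The Euler characteristic of the Khovanov complex of a link with $r$ components is $\pm 2^{r}$. Hence $S \# T$ and $S \# T'$ have equally many components for every inside diagram $S$. Let $T$ and $T'$ have $m$ and $m'$ closed components, and let $S$ consist of the arcs of $\overline{T}$. Then $S \# T$ has $n+m$ components. The link $S \# T'$ has at most $n + m'$, with equality only if $T'$ pairs the endpoints as $T$ does. Thus $m \leq m'$, and by symmetry $m = m'$. The pairings therefore agree, and $\ell_{T} = \ell_{T'}$.

Now let $c$ be any curve. Some braid $\beta$, acting as a diffeomorphism of the punctured boundary plane, carries $c$ to a curve isotopic to one of the $c_{j}$. The triples $(B,T,c)$ and $(B,\beta T, c_{j})$ are then diffeomorphic, and likewise for $T'$. By theorem \ref{thm:sandwich},
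$$
x_{T'}(c) = x_{\beta T'}(c_{j}) \leq t_{j}(\beta T') = t_{j}(\beta T) \leq w_{\beta T}(c_{j}) = w_{T}(c).
$$

{\bf Part (1):} Suppose that $w_{T}(c) \leq \ell_{T}(c) + 2$. A spanning surface $F$ of positive genus has $4g(F) + |F \cap T'| \geq \ell_{T}(c) + 4$. Hence $x_{T'}(c)$ is realized by a disc, and $w_{T'}(c) \leq w_{T}(c)$. We may now exchange $T$ and $T'$ to obtain equality. Since $w_{T}(c) \equiv \ell_{T}(c) \pmod 2$, the hypothesis holds whenever $w_{T}(c) \leq 3$.

{\bf Part (2):} One of the two discs which $c$ bounds in $\partial B$ contains at most $n$ endpoints. So $w_{T}(c)$ and $w_{T'}(c)$ are both at most $5$, and they have the same parity. If they differed, the smaller would be at most $3$, contradicting (1).

{\bf Part (3):} Let $b_{0}$ be the matching which joins $p_{2i-1}$ to $p_{2i}$ for each $i$. Since $T$ is rational, $\beta T$ is isotopic to $b_{0}$ for some braid $\beta$. We may therefore assume that $T = b_{0}$.

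Take $n$ disjoint round curves, the $i$th enclosing just $p_{2i-1}$ and $p_{2i}$. They bound discs in $B \setminus T$, so by (1) they bound discs in $B \setminus T'$. Surgery along innermost circles of intersection makes these discs disjoint. They cut off $n$ disjoint balls, each containing one arc of $T'$, and an isotopy fixing $\partial B$ puts the balls in standard position. We saw above that $T'$ has as many closed components as $T$, namely none. Thus $T'$ is obtained from $b_{0}$ by tying a knot $K_{i}$ in the $i$th arc.

Let $a$ be the left matching which joins $p_{2i}$ to $p_{2i+1}$, and $p_{1}$ to $p_{2n}$. Then $a \# b_{0}$ is the unknot, while $a \# T'$ is the connected sum of the $K_{i}$. By \eqref{eqn:hyp}, this sum has two-dimensional Khovanov homology over $\F$. By the theorem of P. Kronheimer and T. Mrowka, \cite{KM}, such a knot is trivial. Since genus is additive, every $K_{i}$ is trivial, and $T'$ is isotopic to $b_{0}$. $\Diamond$

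\section{Examples}\label{sec:examples}

{\bf Example 1:} Theorem \ref{thm:sandwich} gives tests which can be applied to a single diagram. If $t_{j}(T) \leq 3$, then a surface realizing $x_{T}(c_{j})$ is a disc, and so $w_{T}(c_{j}) = t_{j}(T)$. In particular, $T$ is split along $c_{j}$ if and only if $C_{\mathrm{APS}}(T,b) \otimes \F$ is acyclic for every $b$ with $\thr_{j}(b) > 0$. For $n = j = 2$ there is one such matching, and we obtain a version of the criterion in \cite{KLMWZ}.

Similarly, suppose that $\bigoplus_{b} C_{\mathrm{APS}}(T,b) \otimes \F$ has one-dimensional homology, supported at a matching $b$. The complex $N$ in the proof of theorem \ref{thm:sandwich} is then a single copy of $Q_{b}$. So \eqref{eqn:hyp} holds for $b$ and $T$, and $T$ is isotopic to the crossingless tangle $b$.

{\bf Example 2:} The full converse to the invariance theorem is false for every $n \geq 1$. Let $K$ be a knot which is not isotopic to its reverse, such as the $(3,5,7)$ pretzel knot, \cite{Tr}. Form $T$ by inserting a two-ended diagram of $K$ into one arc $\alpha$ of a matching $b$. Form $T'$ by inserting the same diagram, rotated through $\pi$ in the plane.

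The rotation matches up the crossings, their signs, the resolutions and the free circles. All non-zero entries in the differentials of $\K(T)$ and $\K(T')$ are $\pm 1_{b}$ or $\pm h_{\alpha}$, and these also correspond. Thus $\typeD{T} \cong \typeD{T'}$. However, an isotopy from $T$ to $T'$ fixing the endpoints would carry $K$ to its reverse.

{\bf Example 3:} Two examples from the literature mark the limits of theorem \ref{thm:annular}. Q. Ren, \cite{Ren}, found an annular knot of wrapping number four whose Kauffman bracket has annular degree at most two. So the theorem does not survive passing to Euler characteristics, even in the range $w(L) \leq 5$.

G. Martin, \cite{Mar}, found families in which the top annular degree of Khovanov homology grows without bound while its Floer theoretic counterparts stay bounded. Our lower bound comes from Floer homology. Once it reaches $\ell + 4$, it may be realized by a surface of positive genus, and it then gives no disc. Removing the restriction on $w$ in theorems \ref{thm:converse} and \ref{thm:annular} would therefore need a different non-vanishing argument.

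\appendix
\section{Proof of the symmetrization lemma}\label{sec:appendix}

We prove lemma \ref{lem:sym}. Orient $\tau G$ so that $\tau: G \to \tau G$ preserves orientation.

{\bf General position:} Keeping $\partial G$ fixed, make $G$ transverse to the fixed set. If that set is a $1$-manifold, then near each point where it meets $G$ there are coordinates with $\tau(x,y,z) = (-x,-y,z)$. If it is a surface, then near each circle where it meets $G$ there are coordinates $(x,y,z) \in \R \times S^{1} \times \R$ with $\tau(x,y,z) = (x,y,-z)$. In either case we isotope $G$ to be $\{z = x\}$ locally. Then $\tau G = \{z = -x\}$ is transverse to $G$ there.

Elsewhere along $G$ the involution is free. A small perturbation makes the image of $G$ in the quotient self-transverse, and then $G$ is transverse to $\tau G$ everywhere. The intersection $J = G \cap \tau G$ is a $\tau$-invariant union of disjoint circles and properly embedded arcs.

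Call a circle of $J$ {\em trivial} if it is null-homotopic in $M$. The surfaces $G$ and $\tau G$ are $\pi_{1}$-injective, connected, and have boundary. So a trivial circle bounds a unique disc in each of them. We call the side of the circle facing this disc its {\em inner} side. Every component of $J$ inside such a disc is again a trivial circle.

{\bf Cutting and pasting:} Cut $G$ and $\tau G$ along $J$ into {\em pieces}. Four half-sheets meet along each component of $J$. There are two ways to join the two half-sheets of $G$ to the two half-sheets of $\tau G$, and either gives an embedded surface after rounding corners. We choose as follows.
\begin{enumerate}
\item Along an arc or a non-trivial circle, join them compatibly with the orientations.
\item Along a trivial circle, join the inner side in $G$ to the outer side in $\tau G$, and the inner side in $\tau G$ to the outer side in $G$.
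\end{enumerate}
Both rules are preserved by $\tau$. Rounding the corners in an invariant neighborhood of $J$, we obtain an embedded, $\tau$-invariant surface $G_{1}$. Its boundary is the oriented resolution of $\partial G \cup \tau(\partial G)$.

{\bf Identifying the result:} Call a piece {\em inner} if it lies in a disc bounded by a trivial circle, and {\em outer} otherwise. A trivial circle in the boundary of a piece is a {\em hole} of that piece if the piece lies on its outer side. An inner piece is planar, and exactly one of its boundary circles is not a hole. Rule (2) attaches this circle to a hole of another piece, which we call the {\em parent}. Every hole receives exactly one inner piece.

Let $G_{2}$ be the union of the outer pieces and all their descendants. It is a $\tau$-invariant union of components of $G_{1}$, and it contains $\partial G_{1}$. Each inner piece has one parent and each outer piece has none. Hence the descendants attached through a given hole of an outer piece form a finite tree. Their union is a disc, by induction from the leaves.

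As an abstract surface, $G_{2}$ is therefore the result of cutting $G \sqcup \tau G$ along the arcs and non-trivial circles only, and regluing by rule (1). The orientations of the outer pieces extend to an orientation of $G_{2}$, which $\tau$ preserves. Moreover $\chi(G_{2}) = 2\chi(G)$.

A closed component of $G_{2}$ contains no piece adjacent to an arc of $J$, since such a piece meets $\partial M$. It is thus assembled from subsurfaces of $G$ and $\tau G$ bounded by non-trivial circles. None of these subsurfaces is a disc, so the component has $\chi \leq 0$. Let $G'$ be $G_{2}$ with all closed components removed. Then $G'$ is still invariant, has the same boundary, and satisfies $\chi(G') \geq 2\chi(G)$. $\Diamond$

\end{document}
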